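\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ft}{\mathfrak t}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\ZF}{\mathbf Z_{\mathcal F}}
\newcommand{\BF}{\mathbf B_{\mathcal F}}
\newcommand{\HF}{\mathbf H_{\mathcal F}}
\newcommand{\Flow}{\mathcal F\colon\Gamma\curvearrowright X}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tor}{tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
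\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Periods and First Cohomology Groups of Minimal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 22C05, 43A40}

\begin{document}

\begin{abstract}
Dirb\'ak computed the first cohomology groups, with compact connected abelian fibres, of two classes of minimal flows: those with a simply connected acting group, and the topologically free ones with a free cycle. We give one short proof for both classes. The circle-valued cocycles are identified with the real cocycles of the universal covering group that have integer periods, and the computation becomes linear algebra. The existence of large groups of minimal extensions follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal flows and their cohomology}

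A \emph{flow} $\Flow$ is a jointly continuous action of a topological group $\Gamma$ on a space $X$, which in this note is always compact Hausdorff. It is \emph{minimal} when $X$ has no closed invariant subset other than $\emptyset$ and $X$. A classical way to obtain new minimal flows from old ones is to form group extensions. Given an abelian topological group $G$, a continuous map $\C\colon\Gamma\times X\to G$ is a \emph{cocycle} if
\[
\C(\alpha\beta,x)=\C(\alpha,\beta x)+\C(\beta,x)\qquad(\alpha,\beta\in\Gamma,\ x\in X).
\]
The formula $\gamma(x,g)=(\gamma x,g+\C(\gamma,x))$ then defines a flow on $X\times G$, and $\C$ is called \emph{minimal} if this flow is minimal. The cocycles $\co(\xi)(\gamma,x)=\xi(\gamma x)-\xi(x)$, with $\xi\colon X\to G$ continuous, are the \emph{coboundaries}. We write $\ZF(G)$ and $\BF(G)$ for the groups of cocycles and coboundaries, and $\HF(G)=\ZF(G)/\BF(G)$ for the \emph{first cohomology group}. The symbol $G$ is omitted when $G$ is the circle $\T=\R/\Z$.

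\subsection{Earlier results}

Minimality of compact abelian group extensions was characterized by means of characters by Furstenberg \cite{Fur} and Parry \cite{Par}. Minimal extensions were shown to be generic, under suitable assumptions, by Ellis \cite{Ell} and by Jones and Parry \cite{JP}. The memoir \cite{Dir} of Dirb\'ak determines the algebraic structure of the whole inclusion $\BF(G)\subseteq\ZF(G)$ for minimal flows of two types (the terms are explained in Section~\ref{S:prelim}).
\begin{enumerate}
\item[(i)] $\Gamma$ is a simply connected Lie group, $X$ is metrizable and $\pi^1(X)\ne0$.
\item[(ii)] $\Gamma$ is a connected Lie group, $X$ is a manifold, and $\F$ is topologically free and has a free cycle.
\end{enumerate}
For the circle, the resulting cohomology groups are, respectively,
\[
\HF\cong\R\oplus\big((\Q/\Z)\otimes\pi^1(X)\big)\qquad\text{and}\qquad
\HF\cong\R\oplus(\Q/\Z)^m\oplus\Z_{d_1}\oplus\dots\oplus\Z_{d_n}.
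\]
The full result consists of \cite[Theorems 6.12, 6.14, 6.19, 6.23]{Dir}, in the numbering of the arXiv version.

The only proof known to us is the original one, in which the two types are treated separately. Type (i) rests on a lifting theorem proved path by path \cite[Section 3.5]{Dir}. Type (ii) rests on an analysis of the divisible part of $\ZF$ and of roots of coboundaries \cite[Section 4.7]{Dir}, and on a criterion for lifting across morphisms with totally disconnected kernels \cite[Section 5.2]{Dir}. In each case the summand $\R$ is obtained from a separate existence theorem for groups of minimal extensions \cite[Section 6.1]{Dir}.

\subsection{The aims of this note}

We have two aims.
\begin{enumerate}
\item[(1)] \emph{Prove the four theorems above, with all their assertions, by one elementary argument.}
\end{enumerate}
This is done in Theorems~\ref{T:circle} and~\ref{T:general}. The real cocycles of the universal cover of $\Gamma$ form a real linear space. By minimality, each of them has a well defined \emph{period} along every element of $\pi_1(\Gamma)$, and $\ZF$ is the set of those with integer periods (Theorem~\ref{T:periods}). So $\ZF$ is the preimage of a lattice under a linear map. Taking roots becomes division by scalars, and the structure of $\BF\subseteq\ZF$ is found by choosing one basis and two complements. No theory of divisibility, and no result on minimal extensions, enters this computation.
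\begin{enumerate}
\item[(2)] \emph{Deduce the existence of large groups of minimal extensions} \cite[Theorems 6.5, 6.6]{Dir}.
\end{enumerate}
This is done in Theorem~\ref{T:minimal}. The other topics of the memoir, such as prescribed sections and density of minimal extensions, are not treated here.

Several ingredients are borrowed.
\begin{itemize}
\item From \cite{Dir} we keep the passage to real cocycles for simply connected groups, the comparison of a real line with a countable group that produces the summand $\R$, and the treatment of general fibres by $\Hom(G^*,-)$ and the splitting of $G^*$. No result of \cite{Dir} is assumed.
\item For $\Gamma=\R$, the real cocycle attached to a map $X\to\T$ goes back to Schwartzman \cite{Sch}. The use of the map $C(X,\R)\to C(X,\T)$ in group cohomology is standard; see, e.g., \cite{RR}.
\item Obstructions given by morphisms on $\pi_1(\Gamma)$ are familiar from the problem of lifting actions to line bundles; see, e.g., \cite{Mun,Fer}.
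\item Lemma~\ref{L:sections} is the classical criterion of \cite{Fur,Par}, proved by the minimal set argument of Gottschalk and Hedlund \cite{GH}.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

The textbook facts collected in this section can be found in \cite{Fuc}, \cite{Hat} and \cite{HM}.

\subsection{Abelian groups}

Abelian groups are written additively, $\cc=2^{\aleph_0}$, and a power $A^{\mathfrak k}$ is a direct product. The notation
\[
(B\subseteq A)\cong(B_1\subseteq A_1)\oplus\dots\oplus(B_k\subseteq A_k)
\]
means that some isomorphism $A\to\bigoplus A_i$ carries $B$ onto $\bigoplus B_i$. The Pontryagin dual of $G$ is $G^*$, annihilators are denoted by $\perp$, and $b\R$ is the dual of the discrete group of reals. If $G\neq0$ is compact and connected then $G^*$ is torsion-free and its cardinality is the weight of $G$. We put $\tor_d(G)=\{g\in G:dg=0\}$.
\begin{enumerate}
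\item[(A1)] Let $N$ be a subgroup of a free abelian group $M$ of finite rank. There are a basis $u_1,u_2,\dots$ of $M$ and unique positive integers $d_1\mid\dots\mid d_n$, the \emph{elementary divisors} of $N$ in $M$, such that $d_1u_1,\dots,d_nu_n$ is a basis of $N$.
\item[(A2)] Let $A$ be torsion-free of rank $\rr$ and let $D$ be a rational linear space. Restriction to a maximal independent subset of $A$ is an isomorphism $\Hom(A,D)\to D^{\rr}$. For discrete $D$ it is a homeomorphism in the topologies of pointwise convergence, because each value $h(a)$ depends on finitely many coordinates.
\item[(A3)] (Stein; see \cite[\S19]{Fuc}.) A countable torsion-free abelian group splits as $A=A_f\oplus A_t$, with $A_f$ free and $\Hom(A_t,\Z)=0$.
\item[(A4)] A divisible subgroup is a direct summand. If $D$ is divisible and $L\subseteq D$, then for every abelian group $A$ there is an exact sequence
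\[
0\to\Hom(A,L)\to\Hom(A,D)\to\Hom(A,D/L)\to\Ext(A,L)\to0.
\]
\end{enumerate}

\subsection{Topology}

Let $X$ be compact and connected, with a base point $z$, and let $p\colon\R\to\T$ be the quotient map. The groups $C(X,\R)$ and $C(X,\T)$ carry the supremum metric. A subscript $z$ indicates the subgroup of maps vanishing at $z$. We write $H_1^w(X)$ for the abelianization of $\pi_1(X)$ modulo torsion, and $\xi^\sharp$ for the morphism induced by a map $\xi$ on $\pi_1$ or on $H_1^w$.
\begin{enumerate}
\item[(T1)] The morphism $C(X,\R)\to C(X,\T)$, $f\mapsto pf$, maps the open ball of radius $1/4$ about $0$ isometrically onto the corresponding ball. It is therefore a covering map onto an open, hence also closed, subgroup.
\item[(T2)] The \emph{first cohomotopy group} is $\pi^1(X)=C_z(X,\T)/pC_z(X,\R)$. If $X$ is metrizable then $\pi^1(X)$ is countable, being the quotient of a separable group by an open subgroup.
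\item[(T3)] If $X$ is a manifold then $H_1^w(X)$ is free abelian of finite rank, and $[\xi]\mapsto\xi^\sharp$ is an isomorphism $\pi^1(X)\to\Hom(H_1^w(X),\Z)$.
\end{enumerate}

\subsection{Minimal flows and group extensions}

From now on $\Flow$ is a minimal flow, and $\Gamma$ is either a connected Lie group or a connected, locally arcwise connected, simply connected topological group. (The second option is needed only for Theorem~\ref{T:minimal}.) Then $X$ is connected. Continuous invariant maps on $X$ are constant, so $\co\colon C_z(X,G)\to\BF(G)$ is an isomorphism.

Let $q\colon\tG\to\Gamma$ be the universal covering group. Its kernel $\Pi$ is central and finitely generated, and is identified with $\pi_1(\Gamma)$. The group $\tG$ acts minimally on $X$ through $q$. The orbit map $\F_z\colon\gamma\mapsto\gamma z$ induces a morphism
\[
\varrho\colon\pi^1(X)\to\Hom(\Pi,\Z),\quad\varrho[\xi]=\xi^\sharp\F_z^\sharp,\qquad\text{and we put}\quad L=\ker\varrho .
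\]
We shall compute the cohomology under the following hypothesis.
\begin{enumerate}
\item[($*$)] $\Gamma$ is a Lie group, $X$ is metrizable, $L\ne0$, and $\im\varrho$ has finite index in $\Hom(\Pi,\Z)$.
\end{enumerate}
A flow of type (i) satisfies ($*$), with $\Pi$ trivial and $L=\pi^1(X)$.

Suppose that $\Gamma$ is a Lie group and $X$ is a manifold. Let $H_1^w(\F)$ be the image of $\F_z^\sharp\colon H_1^w(\Gamma)\to H_1^w(X)$, let $d_1,\dots,d_n$ be its elementary divisors in $H_1^w(X)$, and let $n+m=\rank H_1^w(X)$. As in \cite{Dir}, the flow is \emph{topologically free} if this morphism $\F_z^\sharp$ is injective, and it \emph{has a free cycle} if $m\geq1$.

\begin{lemma}\label{L:typeii}
In this situation $L\cong\Z^m$. If $\F$ is topologically free then $\im\varrho$ has finite index in $\Hom(\Pi,\Z)$, with elementary divisors $d_1,\dots,d_n$. In particular, flows of type \textup{(ii)} satisfy $(*)$.
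\end{lemma}

\begin{proof}
Take a basis $u_1,\dots,u_{n+m}$ of $H_1^w(X)$ as in (A1). By (T3), the integers $k_i=\xi^\sharp(u_i)$ identify $\pi^1(X)$ with $\Z^{n+m}$, and $L$ is given by $k_1=\dots=k_n=0$. If $\F_z^\sharp$ is injective then $H_1^w(\Gamma)$ has a basis $v_1,\dots,v_n$ with $\F_z^\sharp v_i=d_iu_i$. In the dual basis of $\Hom(\Pi,\Z)=\Hom(H_1^w(\Gamma),\Z)$ we have $\varrho[\xi]=(d_1k_1,\dots,d_nk_n)$.
\end{proof}

Three more objects from \cite{Dir} appear in the statements. Let $G$ be compact abelian.
\begin{itemize}
\item The \emph{section} $F(\C)$ of $\C\in\ZF(G)$ is the set of $g\in G$ such that $(z,g)$ lies in the orbit closure of $(z,0)$ in $X\times G$.
\item The \emph{ext-topology} is the group topology on $\HF(G)$ in which the sets $\{[\C]:F(\C)\subseteq O\}$, with $O$ an open neighbourhood of $0$ in $G$, form a local base at $0$.
\item The \emph{free extension} consists of the dual $\gimel_\F$ of the discrete group $\ZF$ and of the cocycle $\daleth_\F\in\ZF(\gimel_\F)$ given by $\daleth_\F(\gamma,x)(\C)=\C(\gamma,x)$.
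\end{itemize}

\section{Fundamental tools}

\subsection{Periods}

Let $E$ be the real linear space of all continuous cocycles $\tG\times X\to\R$. In this subsection we locate $\ZF$ and $\BF$ inside $E$.

\begin{theorem}\label{T:periods}
The following statements hold.
\begin{enumerate}
\item[(a)] For $\D\in E$ and $\kappa\in\Pi$, the number $\per(\D)(\kappa)=\D(\kappa,x)$ does not depend on $x$. This defines a linear map $\per\colon E\to\Hom(\Pi,\R)$.
\item[(b)] The relation $\C(q\gamma,x)=p\D(\gamma,x)$ defines an isomorphism $\D\mapsto\C$ of the group $\per^{-1}\big(\Hom(\Pi,\Z)\big)$ onto $\ZF$.
\item[(c)] If $\D$ corresponds to $\co(\xi)$, where $\xi\in C_z(X,\T)$, then $\per(\D)=\varrho[\xi]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $\kappa$ is central and acts trivially on $X$,
\begin{equation}\label{E:central}
\D(\kappa,\gamma x)+\D(\gamma,x)=\D(\kappa\gamma,x)=\D(\gamma\kappa,x)=\D(\gamma,x)+\D(\kappa,x).
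\end{equation}
Thus $\D(\kappa,\cdot)$ is invariant, hence constant. Taking $\gamma\in\Pi$ shows that $\per(\D)$ is additive.

(b) If $\D$ has integer periods then $p\D(\gamma\kappa,x)=p\D(\gamma,x)$ by \eqref{E:central}. So $p\D$ descends to a cocycle $\C$ of $\Gamma$, which is continuous because $q$ is open. If $\C=0$ then each $\D(\cdot,x)$ is a continuous integer-valued function on the connected group $\tG$ that vanishes at $1$, so $\D=0$.

Conversely, let $\C\in\ZF$. As $X$ is compact, $\gamma\mapsto\C(q\gamma,\cdot)$ is a continuous map $\tG\to C(X,\T)$, and it sends $1$ to $0$. Its image is connected, so it lies in the open and closed subgroup from (T1). Since $\tG$ is simply connected and locally arcwise connected, this map lifts to a continuous map $\gamma\mapsto\D(\gamma,\cdot)\in C(X,\R)$ with $\D(1,\cdot)=0$. Then $\D$ is jointly continuous. For fixed $x$, the continuous function
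\[
(\alpha,\beta)\mapsto\D(\alpha\beta,x)-\D(\alpha,\beta x)-\D(\beta,x)
\]
is integer-valued and vanishes at $(1,1)$, hence everywhere. So $\D\in E$. Its periods are integers, because $p\D(\kappa,x)=\C(1,x)=0$.

(c) Let $(\gamma_t)$ be a path in $\tG$ from $1$ to $\kappa$, so that the loop $(q\gamma_t)$ represents $\kappa$. The path $t\mapsto\D(\gamma_t,z)$ starts at $0$ and lifts the loop $t\mapsto\xi(\gamma_tz)$. Its endpoint $\D(\kappa,z)$ is therefore the degree of that loop, which is $\varrho[\xi](\kappa)$.
\end{proof}

From now on we use (b) to regard $\BF\subseteq\ZF$ as subgroups of $E$. In particular, $\ZF$ contains the real linear space $V=\ker(\per)$.

\begin{corollary}\label{C:kernel}
There is a decomposition $V=W\oplus U$ into real linear subspaces such that
\[
W\cong C_z(X,\R),\qquad\BF\cap V=W\oplus(\BF\cap U),\qquad\BF\cap U\cong L.
\]
\end{corollary}

\begin{proof}
Let $W\subseteq V$ be the space of real coboundaries $(\gamma,x)\mapsto f(\gamma x)-f(x)$, $f\in C_z(X,\R)$, and let $U$ be any real linear complement of $W$ in $V$. The isomorphism $\co\colon C_z(X,\T)\to\BF$ carries $pC_z(X,\R)$ onto $W$. Hence $W\subseteq\BF$, which gives the middle equality, and $\BF/W\cong\pi^1(X)$. By Theorem~\ref{T:periods}(c), this isomorphism carries $(\BF\cap V)/W\cong\BF\cap U$ onto $\ker\varrho=L$.
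\end{proof}

\subsection{Characters}

Let $G$ be a compact abelian group. In this subsection we reduce the fibre $G$ to the circle, and we express sections and the ext-topology by means of characters.

\begin{lemma}\label{L:duality}
The map $\C\mapsto(\chi\mapsto\chi\C)$ is an isomorphism $\ZF(G)\to\Hom(G^*,\ZF)$, and it carries $\BF(G)$ onto $\Hom(G^*,\BF)$.
\end{lemma}

\begin{proof}
By Pontryagin duality, $G$ is $\Hom(G^*,\T)$ with the topology of pointwise convergence. So for any space $Y$, the continuous maps $Y\to G$ correspond bijectively to the morphisms $G^*\to C(Y,\T)$. Take $Y=\Gamma\times X$. The cocycle identity can be tested on characters, which gives the first claim. Taking $Y=X$ gives $C_z(X,G)\cong\Hom(G^*,C_z(X,\T))$. Applying the isomorphisms $\co$, which satisfy $\chi\co(\xi)=\co(\chi\xi)$, we get the second claim.
\end{proof}

\begin{lemma}\label{L:sections}
For $\C\in\ZF(G)$, the section $F(\C)$ is a closed subgroup of $G$ and
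\[
F(\C)^\perp=\{\chi\in G^*:\chi\C\in\BF\}.
\]
The cocycle $\C$ is minimal if and only if $F(\C)=G$.
\end{lemma}

\begin{proof}
Choose a minimal set $M\subseteq X\times G$; it projects onto $X$. Translations in the second coordinate commute with the flow, so they permute the minimal sets. We may thus assume that $(z,0)\in M$, and then $M$ is the orbit closure of $(z,0)$. Minimal sets that meet are equal, so every fibre of $M$ over $X$ is a coset of the group $\{g:M+g=M\}$. This group is therefore the fibre $F(\C)$ over $z$, which is closed, and $M=X\times G$ exactly when $F(\C)=G$.

If $\chi$ vanishes on $F(\C)$, then the compact set $(\mathrm{id}\times\chi)(M)$ is the graph of a map $\xi\colon X\to\T$. This map is continuous, and the invariance of $M$ says that $\chi\C=\co(\xi)$. Conversely, let $\chi\C=\co(\xi)$ with $\xi(z)=0$. The continuous invariant map $(x,g)\mapsto\chi(g)-\xi(x)$ vanishes at $(z,0)$, hence on $M$. So $\chi$ vanishes on $F(\C)$.
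\end{proof}

\begin{corollary}\label{C:ext}
We have $F(\daleth_\F)=\BF^\perp$. Moreover, let $\HF(G)$ carry the ext-topology, $\HF$ the discrete topology, and $\Hom(G^*,\HF)$ the topology of pointwise convergence. Then
\[
\Psi_G\colon\HF(G)\to\Hom(G^*,\HF),\qquad\Psi_G[\C](\chi)=[\chi\C],
\]
is a topological isomorphism onto the subgroup of those morphisms that lift to $\Hom(G^*,\ZF)$.
\end{corollary}

\begin{proof}
The characters of $\gimel_\F$ are the evaluations at elements $\C\in\ZF$, and such a character composed with $\daleth_\F$ is $\C$. So the first claim follows from Lemma~\ref{L:sections}.

By Lemma~\ref{L:duality}, $\Psi_G$ is injective and has the stated image. By Lemma~\ref{L:sections}, the basic neighbourhoods $\{h:h(S)=0\}$ of $0$, with $S\subseteq G^*$ finite, pull back to the sets $\{[\C]:F(\C)\subseteq S^\perp\}$. These generate the same filter as the sets $\{[\C]:F(\C)\subseteq O\}$. Indeed, by compactness every open $O\ni0$ contains some $S^\perp$. In the other direction, every subgroup contained in the open set $\bigcap_{\chi\in S}\chi^{-1}\big(p(-\frac14,\frac14)\big)$ lies in $S^\perp$.
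\end{proof}

\section{First cohomology groups}

\subsection{Integer coefficients}

We first treat the fibre $\T$, whose dual group is $\Z$.

\begin{theorem}\label{T:circle}
Let $\Flow$ be a minimal flow satisfying $(*)$, for instance a flow of type \textup{(i)} or \textup{(ii)}. Let $d_1,\dots,d_n$ be the elementary divisors of $\im\varrho$ in $\Hom(\Pi,\Z)$, and put $\Delta=\bigoplus_{i=1}^n\Z_{d_i}$. Then
\begin{equation}\label{E:main}
(\BF\subseteq\ZF)\cong(0\subseteq\R)\oplus(\R\subseteq\R)\oplus(L\subseteq\Q\otimes L)\oplus\Big(\bigoplus_{i=1}^nd_i\Z\subseteq\Z^n\Big).
\end{equation}
Consequently,
\begin{equation}\label{E:H}
\HF\cong\R\oplus\big((\Q/\Z)\otimes L\big)\oplus\Delta,
\end{equation}
and there is a topological isomorphism
\begin{equation}\label{E:dual}
\big(F(\daleth_\F)\subseteq\gimel_\F\big)\cong(b\R\subseteq b\R)\oplus(0\subseteq b\R)\oplus\big(L^\perp\subseteq(\Q\otimes L)^*\big)\oplus(\Delta\subseteq\T^n).
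\end{equation}
\end{theorem}

\begin{remark}
If $L\cong\Z^m$, the summands involving $L$ in the three formulas are $(\Z^m\subseteq\Q^m)$, $(\Q/\Z)^m$ and $\big((\Z^\perp)^m\subseteq(\Q^*)^m\big)$.
\begin{itemize}
\item For type (i) we have $L=\pi^1(X)$ and $n=0$. This is \cite[Theorem 6.12]{Dir}.
\item For type (ii), Lemma~\ref{L:typeii} shows that $L\cong\Z^m$ and that the $d_i$ are the elementary divisors of $H_1^w(\F)$ in $H_1^w(X)$. This is \cite[Theorem 6.14]{Dir}.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:circle}]
There are two steps.

\emph{1st step.} We split off the periods.

By Theorem~\ref{T:periods}(c), $\per(\BF)=\im\varrho$. By ($*$) and (A1), the group $\Hom(\Pi,\Z)$ has a basis $e_1,\dots,e_n$ such that $d_1e_1,\dots,d_ne_n$ is a basis of $\per(\BF)$. Choose $b_i\in\BF$ with $\per(b_i)=d_ie_i$, and put $c_i=b_i/d_i\in E$. Then $\per(c_i)=e_i$, so $c_i\in\ZF$ by Theorem~\ref{T:periods}(b). Thus $e_i\mapsto c_i$ is a section of $\per\colon\ZF\to\Hom(\Pi,\Z)$ that maps $\per(\BF)$ into $\BF$. With Corollary~\ref{C:kernel} this gives
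\[
\ZF=W\oplus U\oplus\bigoplus_{i=1}^n\Z c_i,\qquad
\BF=W\oplus(\BF\cap U)\oplus\bigoplus_{i=1}^n\Z d_ic_i .
\]

\emph{2nd step.} We count dimensions.

Since $\BF\cap U\cong L\ne0$, the space $U$ is non-zero. So is $W$, because $X$ is not a point. Both are real linear spaces of continuous functions on the separable space $\tG\times X$. Hence both have cardinality $\cc$ and rational dimension $\cc$. The rational span of $\BF\cap U$ in $U$ is a copy of $\Q\otimes L$, which is countable by (T2). A rational complement $U'$ of this span in $U$ therefore has dimension $\cc$, too. So $U'\cong\R\cong W$ as groups, and
\[
(\BF\cap U\subseteq U)\cong(0\subseteq U')\oplus(L\subseteq\Q\otimes L).
\]
This proves \eqref{E:main}. Passing to quotients gives \eqref{E:H}. Passing to dual groups and annihilators gives \eqref{E:dual}, since $F(\daleth_\F)=\BF^\perp$.
\end{proof}

\subsection{Arbitrary coefficients}

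Let $G$ be a compact connected abelian group, and put $A=G^*$ and $\rr=\rank A$. When $G$ is second countable, we split $A=A_f\oplus A_t$ as in (A3) and put $\ff=\rank A_f$, $\ft=\rank A_t$. Then $G$ is the product of the torus $A_f^*$ and the torus-free group $G_t=A_t^*$. (In \cite{Dir} the groups $A_f$, $A_t$, $G_t$ are written $\ff(G^*)$, $\ft(G^*)$, $\ft(G)$.)

\begin{theorem}\label{T:general}
Let $\Flow$ be a minimal flow and $G$ a compact connected abelian group.
\begin{enumerate}
\item[(a)] Let $\F$ be of type \textup{(i)}, so that $L=\pi^1(X)$. Then
\begin{gather*}
\big(\BF(G)\subseteq\ZF(G)\big)\cong(0\subseteq\R^\rr)\oplus(\R^\rr\subseteq\R^\rr)\oplus\big(\Hom(A,L)\subseteq\Hom(A,\Q\otimes L)\big),\\
\Hom\big(A,(\Q/\Z)\otimes L\big)\cong\frac{\Hom(A,\Q\otimes L)}{\Hom(A,L)}\oplus\Ext(A,L),\\
\HF(G)\cong\R^\rr\oplus\frac{\Hom(A,\Q\otimes L)}{\Hom(A,L)}\cong\R^\rr\oplus\frac{\Hom(A,(\Q/\Z)\otimes L)}{\Ext(A,L)}.
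\end{gather*}
\item[(b)] Let $\F$ be of type \textup{(ii)} and let $G$ be second countable. Then
\begin{align*}
\big(\BF(G)\subseteq\ZF(G)\big)&\cong(0\subseteq\R^\rr)\oplus(\R^\rr\subseteq\R^\rr)\oplus(\Z^{m\ff}\subseteq\Q^{m\ff})\\
&\qquad\oplus(0\subseteq\Q^{m\ft})\oplus\Big(\big(\textstyle\bigoplus_{i=1}^nd_i\Z\big)^\ff\subseteq(\Z^n)^\ff\Big),\\
\HF(G)&\cong\R^\rr\oplus(\Q/\Z)^{m\ff}\oplus\Q^{m\ft}\oplus\Delta^\ff .
\end{align*}
Moreover, $\Psi_G\colon\HF(G)\to\Hom(A,\HF)$ is topologically equivalent to the inclusion
\[
P\oplus\Hom(A_t,\Q^m)\oplus0\ \subseteq\ P\oplus\Hom\big(A_t,(\Q/\Z)^m\big)\oplus\bigoplus_{i=1}^n\tor_{d_i}(G_t),
\]
where $P=\R^\rr\oplus(\Q/\Z)^{m\ff}\oplus\Delta^\ff$. On the right, $\R$, $\Q/\Z$ and $\Delta$ are discrete, the powers and the group of morphisms carry the topology of pointwise convergence, and $\tor_{d_i}(G_t)$ is a subspace of $G_t$. The left side carries the subspace topology.
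\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is \cite[Theorem 6.23]{Dir} and part (b) is \cite[Theorem 6.19]{Dir}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:general}]
By Lemma~\ref{L:duality}, the inclusion $\BF(G)\subseteq\ZF(G)$ is obtained by applying $\Hom(A,-)$ to each summand of \eqref{E:main}. By (A2), $\Hom(A,\R)\cong\R^\rr$.

(a) The first formula has just been proved. Apply (A4) with $D=\Q\otimes L$. The group $\Hom(A,D)$ is a rational linear space, so its image $\Hom(A,D)/\Hom(A,L)$ in $\Hom(A,D/L)$ is divisible. This image is therefore a direct summand, with complement $\Ext(A,L)$. That is the second formula, and the third follows from the first two.

(b) For every abelian group $D$ we have $\Hom(A,D)=D^\ff\oplus\Hom(A_t,D)$. Further, $\Hom(A_t,\Z)=0$, and $\Hom(A_t,\Q)\cong\Q^\ft$ by (A2). This gives the first formula, and the second follows by taking quotients.

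By Corollary~\ref{C:ext}, it remains to describe $\Hom(A,\HF)$ and the morphisms in it that lift to $\ZF$. By \eqref{E:main}, the quotient map $\ZF\to\HF$ is the direct sum of
\[
\R\xrightarrow{\ \mathrm{id}\ }\R,\qquad\R\to0,\qquad\Q^m\to(\Q/\Z)^m,\qquad\Z^n\to\Delta .
\]
Accordingly, $\Hom(A,\HF)$ is the topological direct sum of the following three groups, and lifting can be tested in each of them separately.
\begin{itemize}
\item $\Hom(A,\R)\oplus\Hom\big(A_f,(\Q/\Z)^m\oplus\Delta\big)\cong P$. Here every morphism lifts, since $A_f$ is free.
\item $\Hom(A_t,(\Q/\Z)^m)$. Here lifts are unique, since $\Hom(A_t,\Z^m)=0$. So the morphisms that lift form a copy of $\Hom(A_t,\Q^m)$.
\item $\Hom(A_t,\Delta)$. Viewing $\Z_{d_i}$ as $\tor_{d_i}(\T)$ identifies this topological group with $\bigoplus_i\tor_{d_i}(G_t)$. Here only $0$ lifts, since $\Hom(A_t,\Z^n)=0$.\qedhere
\end{itemize}
\end{proof}

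\subsection{Groups of minimal extensions}

We end with the application to minimal extensions. Hypothesis ($*$) is not assumed here.

\begin{theorem}\label{T:minimal}
Let $\Flow$ be a minimal flow with $1\le\rank L<\cc$, and let $G\ne0$ be a compact connected abelian group of weight at most $\cc$. Then every torsion-free abelian group $R$ of cardinality at most $\cc$ is isomorphic to a subgroup of $\ZF(G)$ whose non-zero elements are all minimal.
\end{theorem}

\begin{remark}
The following observations show that this contains \cite[Theorems 6.5 and 6.6]{Dir}.
\begin{itemize}
\item The hypothesis holds if $\Gamma$ is simply connected, not necessarily a Lie group, and $1\le\rank\pi^1(X)<\cc$. By Lemma~\ref{L:typeii}, it also holds if $\Gamma$ is a connected Lie group, $X$ is a manifold and $\F$ has a free cycle.
\item If $\Gamma$, $X$ and $G$ are second countable, one may take $R=\ZF(G)$. Indeed, this group embeds in $\Hom(G^*,E)$, which is then torsion-free of cardinality at most $\cc$.
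\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:minimal}]
A torsion-free abelian group of cardinality at most $\cc$ embeds in a rational linear space of dimension $\cc$, that is, in $\R$. So we may assume that $R=\R$, and we may fix an embedding $\iota\colon G^*\to\R$.

The real linear space $U$ from Corollary~\ref{C:kernel} is non-zero, so its rational dimension is at least $\cc$. The rational span of $\BF\cap U\cong L$ has dimension less than $\cc$, so a complement of it in $U$ has dimension at least $\cc$. Hence there is a morphism $j\colon\R\to U\subseteq\ZF$ with $j^{-1}(\BF)=0$.

For $t\in\R$, Lemma~\ref{L:duality} gives $\C_t\in\ZF(G)$ with $\chi\C_t=j(t\,\iota(\chi))$ for all $\chi\in G^*$. The map $t\mapsto\C_t$ is additive. If $t\ne0$ then $\chi\C_t\notin\BF$ for every $\chi\ne0$. So $\C_t\ne0$, and $\C_t$ is minimal by Lemma~\ref{L:sections}.
\end{proof}

\begin{thebibliography}{Mun}

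\bibitem[Dir]{Dir} M. Dirb\'ak, \emph{First cohomology groups of minimal flows}, Dissertationes Math. \textbf{562} (2021), 1--206; arXiv:2101.04572.

\bibitem[Ell]{Ell} R. Ellis, \emph{The construction of minimal discrete flows}, Amer. J. Math. \textbf{87} (1965), 564--574.

\bibitem[Fer]{Fer} R. Ferreiro P\'erez, \emph{Equivariant prequantization and the moment map}, arXiv:2009.08713.

\bibitem[Fuc]{Fuc} L. Fuchs, \emph{Infinite Abelian Groups, Vol.~I}, Academic Press, New York, 1970.

\bibitem[Fur]{Fur} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem[GH]{GH} W. H. Gottschalk and G. A. Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. 36, Providence, 1955.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem[HM]{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, de Gruyter Stud. Math. 25, Berlin, 1998.

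\bibitem[JP]{JP} R. Jones and W. Parry, \emph{Compact abelian group extensions of dynamical systems II}, Compositio Math. \textbf{25} (1972), 135--147.

\bibitem[Mun]{Mun} I. Mundet i Riera, \emph{Lifts of smooth group actions to line bundles}, Bull. London Math. Soc. \textbf{33} (2001), 351--361; arXiv:math/0002123.

\bibitem[Par]{Par} W. Parry, \emph{Compact abelian group extensions of discrete dynamical systems}, Z. Wahrscheinlichkeitstheorie Verw. Geb. \textbf{13} (1969), 95--113.

\bibitem[RR]{RR} I. Raeburn and J. Rosenberg, \emph{Crossed products of continuous-trace $C^*$-algebras by smooth actions}, Trans. Amer. Math. Soc. \textbf{305} (1988), 1--45.

\bibitem[Sch]{Sch} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. (2) \textbf{66} (1957), 270--284.

\end{thebibliography}

\end{document}
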